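\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{organization}{Organization}
\newtheorem*{conventions}{Conventions and notation}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
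\newcommand{\rad}{\operatorname{rad}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\newcommand{\Tgen}{\mathsf T}
\newcommand{\OO}{\mathcal O}
\newcommand{\bcount}{\mathrm b}

\title{Counting brick chain filtrations over artin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a module over an artin algebra, of length $d$ over the base
ring, has at most $d!\,2^{d^2/4}$ brick chain filtrations. This settles
Ringel's finiteness question in the generality in which it was asked.
For finite-dimensional algebras, it lowers the leading term in the
exponent of Enomoto's bound $2^{d^2}$ by a factor of four. The proof uses
interpolation over a discrete valuation ring. We also raise the lower
bound for the growth constant from $0.0122\ldots$ to $0.0316\ldots$,
although its exact value remains open. For a fixed number of simple
modules, we determine the order of the logarithm of the maximal count in
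terms of the composition multiplicities. Finally, modules of length five
show that composition length alone gives no bound for nonsplit algebras,
and that finiteness fails over artinian rings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bricks, the modules whose endomorphism rings are division rings, can take
the place of simple modules as building blocks. Let $A$ be an artin
algebra over a commutative artinian ring $R$. For a brick $B$, denote by
$\Filt B$ the class of iterated extensions of copies of $B$. Following
Ringel \cite{Ringel}, we call a chain of submodules
\[
 0=M_0\subsetneq M_1\subsetneq\cdots\subsetneq M_t=M
\]
a \emph{brick chain filtration} if there are bricks $B_1,\ldots,B_t$ with
$M_i/M_{i-1}\in\Filt B_i$ and $\Hom_A(B_i,B_j)=0$ for $i<j$. We write
$\bcount_A(M)$ for the number of these chains.

Ringel shows that $\bcount_A(M)\geq1$ for every finitely generated module
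$M$, and poses the following problem for artin algebras.

\begin{question}[{\cite[after Theorem~3.2]{Ringel}}]\label{ques:ringel}
\leavevmode
\begin{enumerate}
\item Is $\bcount_A(M)$ always finite?
\item Can $\bcount_A(M)$ exceed $m!$, where $m$ is the composition length
of $M$?
\end{enumerate}
\end{question}

Enomoto \cite{Enomoto} answers (2) affirmatively, and answers (1)
affirmatively when $R$ is a field. His main theorem is the bound
$\bcount_A(M)\leq2^{d^2}$ for $d=\dim_RM$. He proves it by applying a
B\'ezout inequality on Grassmannians of subspaces of $M$. This requires a
ground field, and so leaves out algebras over $\mathbb Z/p^n$ or over
truncated Witt vectors. Our first result removes this hypothesis and
strengthens the bound. A \emph{torsion part} of $M$ is the largest
submodule of $M$ lying in some given torsion class.

\begin{theoremi}[= Theorem~\ref{thm:uniform}]
Let $A$ be an artin $R$-algebra, and let $M$ be an $A$-module of length
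$d$ over $R$. Then $M$ has at most $2^{d^2/8+d}$ torsion parts, and
\[
 \bcount_A(M)\leq d!\,2^{d^2/4}.
\]
\end{theoremi}

Thus Question~\ref{ques:ringel}(1) has an affirmative answer for all
artin algebras. So does Pav\'on's question on the finiteness of the set
of torsion parts, which \cite[Section~2.2]{Enomoto} records and answers
over a field. For split algebras, $d$ may be taken to be the composition
length (Corollary~\ref{cor:split}).

Theorem~A rests on a binomial bound for the number of torsion parts with
given numerical data (Proposition~\ref{prop:profile}). This bound is
attained for all values of its two parameters
(Example~\ref{ex:sharp}). To prove it, we attach to each torsion part a
determinant of small degree which distinguishes it from the others, and
we count dimensions. Derksen, Schofield and Weyman use Schofield's
determinantal semi-invariants in a similar way for general
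representations of quivers \cite[proof of Corollary~12]{DSW}. Separating
points by the valuations of polynomials is an idea from extremal set
theory \cite{BFKS}. We pass from torsion parts to filtrations by the
induction of \cite[Theorem~3.3]{Enomoto}. Of the factor four gained in
the exponent, a factor two comes from the binomial bound, and the rest
from a more careful summation in this induction.

Next we improve the lower bound. Fix an algebraically closed field $k$,
and let $F(m)$ be the maximum of $\log\bcount_A(M)$ over all
finite-dimensional $k$-algebras $A$ and all modules $M$ of composition
length $m$. Enomoto places $\limsup F(m)/m^2$ between
$(1-\log2)/25=0.0122\ldots$ and $\log2=0.693\ldots$, and leaves its value
as an open problem \cite[Remark~5.8]{Enomoto}.

\begin{theoremi}[= Corollary~\ref{cor:constant}]
With $\zeta$ the Riemann zeta function, one has
\[
 0.0316\ldots=\frac{13\,\zeta(3)}{50\,\pi^2}
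 \leq\liminf_{m\to\infty}\frac{F(m)}{m^2}
 \leq\limsup_{m\to\infty}\frac{F(m)}{m^2}
 \leq\frac{\log2}{4}=0.1732\ldots.
\]
\end{theoremi}

The ratio of the two bounds drops from more than $56$ to less than $5.5$.
We do not determine the constant, nor do we prove that the limit exists.
The lower bound comes from general representations of the eight-arrow
Kronecker quiver. These also give a module of length $140$ with more than
$140!$ brick chain filtrations, where \cite[Corollary~5.9]{Enomoto} needs
length $244$.

The binomial bound also detects how the length is distributed among the
simple modules. For $d_1\geq\cdots\geq d_r\geq1$, define
$G(d_1,\ldots,d_r)$ in the same way as $F(m)$, using the modules whose
nonzero composition multiplicities are $d_1,\ldots,d_r$. For fixed $r$,
we find the order of $G$ whenever $d_2\geq2$.

\begin{theoremi}[= Theorem~\ref{thm:multiplicities}]
There is an absolute constant $c>0$ such that, for $r\geq2$ and
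$d_2\geq2$,
\[
 c\,d_2^2\log\frac{2d_1}{d_2}\leq G(d_1,\ldots,d_r)
 \leq 2r^2\,d_2^2\log\frac{2d_1}{d_2}.
\]
\end{theoremi}

In particular, the maximal count grows only polynomially in the largest
multiplicity when the others are fixed.

Our last result shows that Theorem~A does not extend to artinian rings,
and that the length over $R$ cannot in general be replaced by the
composition length.

\begin{theoremi}[= Theorem~\ref{thm:five}]
\leavevmode
\begin{enumerate}
\item For every $n\geq1$, some finite-dimensional $\mathbb F_2$-algebra
has a module of composition length five with at least $2^n$ brick chain
filtrations.
\item Some left and right artinian ring has a module of composition
length five with infinitely many torsion parts and infinitely many brick
chain filtrations.
\end{enumerate}
\end{theoremi}

\begin{organization}
Section~\ref{sec:torsion} proves the binomial bound for torsion parts,
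and Section~\ref{sec:uniform} deduces Theorem~A.
Section~\ref{sec:kronecker} writes a count of submodules of Kronecker
modules as an integral over a torus and proves Theorem~B.
Section~\ref{sec:multiplicities} combines the upper and lower bounds to
prove Theorem~C. Section~\ref{sec:five} constructs the modules of
Theorem~D.
\end{organization}

\begin{conventions}
Modules are right modules of finite length, and logarithms are natural.
Except in Section~\ref{sec:five}, $A$ is an artin $R$-algebra. We write
$\ell_R$ for length over $R$, and set $\bcount_A(0)=1$. The smallest
torsion class containing $X$ is denoted by $\Tgen(X)$. As in
\cite{Enomoto}, a submodule $U\subseteq M$ is \emph{solid} if
$\Hom_A(U,M/U)=0$. Every torsion part is solid. Conversely, a solid
submodule $U$ satisfies $\Hom_A(\Tgen(U),M/U)=0$, so it is the torsion
part of $M$ for $\Tgen(U)$; see \cite[Proposition~2.3]{Enomoto}.
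\end{conventions}

\section{Counting torsion parts by interpolation}\label{sec:torsion}

We bound the number of solid submodules with fixed numerical data. The
argument has two parts: a lemma on modules over a discrete valuation
ring, and its application to projective presentations of the submodules.

\subsection{Interpolation over a discrete valuation ring}

Let $\OO$ be a discrete valuation ring with uniformizer $\varpi$ and
fraction field $K$. For a matrix $B$ over $K$ with $n$ rows, let
$\lambda(B)$ be the length of the submodule of $(K/\OO)^n$ generated by
the columns of $B$. This length can be read off from the minors, among
which we include the empty minor $1$.

\begin{lemma}\label{lem:minors}
Every minor of $B$ has valuation at least $-\lambda(B)$. Some minor of
size at most $\lambda(B)$ has valuation exactly $-\lambda(B)$.
\end{lemma}

\begin{proof}
Row and column operations invertible over $\OO$ preserve $\lambda(B)$.
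They also preserve the least valuation of a minor of any given size. By
the Smith normal form, we may therefore assume that $B$ is diagonal.
Then $-\lambda(B)$ is the sum of the negative valuations of the diagonal
entries, and there are at most $\lambda(B)$ entries of negative
valuation. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:interpolation}
Let $(L_v)_{v\in J}$ be a finite family of $\OO$-modules of lengths
$a_v+b_v$. Put $y=\sum_{v\in J}a_vb_v$, and let $x\geq0$ be an integer.
For $1\leq j\leq N$ and $v\in J$, let $L_{v,j}\subseteq L_v$ be a
submodule of length $a_v$. Suppose that for each $i\leq N$ there are an
$\OO$-module $H$ of finite length and finitely many linear maps
$\psi_l\colon H\to L_{v(l)}$, all depending on $i$, such that the image
of
\begin{equation}\label{eq:test-map}
 H\longrightarrow\bigoplus_l L_{v(l)}/L_{v(l),j},\qquad
 h\longmapsto\bigl(\psi_l(h)+L_{v(l),j}\bigr)_l,
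\end{equation}
has length $x$ for $j=i$ and length less than $x$ for $j\neq i$. Then
\[
 N\leq\binom{x+y}{x}.
\]
\end{lemma}

\begin{proof}
Scalar extension to the discrete valuation ring $\OO[T]_{(\varpi)}$ is
exact and preserves lengths. Hence we may assume that the residue field
of $\OO$ is infinite.

\textbf{Step 1: assign a point of $\OO^y$ to each index $j$.}
Fix $v$, and omit it from the notation. The module
$L^*=\Hom_\OO(L,K/\OO)$ has length $a+b$, and the annihilator
$L_j^\perp\subseteq L^*$ of $L_j$ has length $b$. Choose a composition
series $0=C_0\subset\cdots\subset C_{a+b}=L^*$ and elements
$g_n\in C_n\setminus C_{n-1}$. Let $p\colon\OO^{a+b}\to L^*$ send the
$n$th basis vector to $g_n$.

There are exactly $b$ indices $n$ with
$L_j^\perp\cap C_n\neq L_j^\perp\cap C_{n-1}$. For each of them,
$L_j^\perp$ contains an element $g_n+\sum_{n'<n}c_{n'}g_{n'}$ with
$c_{n'}\in\OO$, and these $b$ elements generate $L_j^\perp$. Their
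coefficient vectors are in echelon form with pivots $1$. They therefore
span a direct summand $E_j\subseteq\OO^{a+b}$ of rank $b$ with
$p(E_j)=L_j^\perp$.

Since the residue field is infinite, the reductions of $E_1,\ldots,E_N$
modulo $\varpi$ have a common complement. By Nakayama's lemma,
$\OO^{a+b}$ has a basis whose last $a$ members span a complement of every
$E_j$. Let $\varepsilon_1,\ldots,\varepsilon_{a+b}\in L^*$ be the image
of this basis under $p$. Then $L_j^\perp$ is generated by $b$ elements
of the form
\begin{equation}\label{eq:functionals}
 \varepsilon_s+\sum_{t=1}^{a}\xi_{j,s,t}\,\varepsilon_{b+t}
 \qquad(1\leq s\leq b),
\end{equation}
with $\xi_{j,s,t}\in\OO$. By duality, these functionals embed $L/L_j$
into $(K/\OO)^b$. Collecting the coefficients for all $v\in J$ gives a
point $\xi_j=(\xi_{j,v,s,t})\in\OO^y$.

\textbf{Step 2: separate the points by polynomials of degree at most $x$.}
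Fix $i$, and choose generators $h_1,\ldots,h_n$ of the corresponding
module $H$. For each value
$\varepsilon_{v(l),s}(\psi_l(h_u))\in K/\OO$, choose a lift
$\eta_{l,s,u}\in K$. Introduce $y$ variables $X=(X_{v,s,t})$. Let $B(X)$
be the matrix with rows indexed by the pairs $(l,s)$ with
$s\leq b_{v(l)}$, columns indexed by $u$, and entries
\[
 \eta_{l,s,u}+\sum_{t=1}^{a_{v(l)}}X_{v(l),s,t}\,\eta_{l,\,b_{v(l)}+t,\,u}.
\]
These entries have degree at most one. By \eqref{eq:functionals}, the
columns of $B(\xi_j)$, taken modulo $\OO$, generate a module isomorphic
to the image of \eqref{eq:test-map}. Thus $\lambda(B(\xi_i))=x$, and
$\lambda(B(\xi_j))<x$ for $j\neq i$.

By Lemma~\ref{lem:minors}, some minor $\Delta(X)$ of $B(X)$ of size at
most $x$ has valuation $-x$ at $\xi_i$. By the same lemma, its valuation
at $\xi_j$ is greater than $-x$ for $j\neq i$. The polynomial
$f_i=\varpi^x\Delta\in K[X]$ has degree at most $x$ and satisfies
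\[
 f_i(\xi_i)\in\OO^\times,\qquad f_i(\xi_j)\in\varpi\OO\quad(j\neq i).
\]
Hence the matrix $(f_i(\xi_j))_{i,j}$ has entries in $\OO$ and is
invertible modulo $\varpi$. It follows that $f_1,\ldots,f_N$ are linearly
independent over $K$. The polynomials of degree at most $x$ in $y$
variables form a space of dimension $\binom{x+y}{x}$.
\end{proof}

\subsection{Torsion parts with a fixed profile}

Lift the primitive central idempotents of $A/\rad A$ to orthogonal
idempotents $e_v\in A$ with sum $1$, and let $S_v$ be the corresponding
simple modules. For a module $M$, put $d_v=\ell_R(Me_v)$.

\begin{definition}
The \emph{profile} of a solid submodule $U\subseteq M$ is the pair
$(\mathbf a,I)$ given by $a_v=\ell_R(Ue_v)$ and
\[
 I=\{v\mid S_v\text{ is a quotient of }U,\text{ or }a_v=d_v\}.
\]
We attach to it the integers
\begin{equation}\label{eq:xy}
 b_v=d_v-a_v,\qquad x=\sum_{v\in I}a_vb_v,\qquad
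 y=\sum_{v\notin I}a_vb_v.
\end{equation}
\end{definition}

The set $I$ has two properties. First, $U$ is generated by the $Ue_v$
with $v\in I$, because $I$ contains the indices of all simple quotients
of $U$. Second, no $S_v$ with $v\in I$ embeds in $M/U$, because
$\Hom_A(U,M/U)=0$. In the next proof, the indices in $I$ control the
degree of the polynomials, and the remaining indices supply the
variables.

\begin{proposition}\label{prop:profile}
At most $\binom{x+y}{x}$ solid submodules of $M$ have the profile
$(\mathbf a,I)$.
\end{proposition}

\begin{proof}
Write $R$ as a product of local rings. Then $A$, $M$, the solid
submodules and their profiles decompose accordingly. Since
$\binom{x+y}{x}\binom{x'+y'}{x'}\leq\binom{x+x'+y+y'}{x+x'}$, we may
assume that $R$ is local.

By Cohen's structure theory, there is a local homomorphism $\OO\to R$
from a discrete valuation ring which induces an isomorphism of residue
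fields \cite[Theorems~28.3, 29.1 and~29.2]{Matsumura}. If $R$ has a
coefficient field $k$, one takes $k[[T]]\to k\to R$; otherwise $\OO$ is a
Cohen ring. Lengths over $R$ and over $\OO$ agree.

Let $U_1,\ldots,U_N$ be distinct solid submodules with the given profile,
and put $V_j=M/U_j$. We apply Lemma~\ref{lem:interpolation} with
$J=\{v\mid v\notin I\}$, $L_v=Me_v$ and $L_{v,j}=U_je_v$.

Fix $i$. The $\OO$-module $U_ie_v$ can be generated by $a_v$ elements, so
the first property of $I$ gives an exact sequence
\[
 0\longrightarrow\Omega\longrightarrow P\longrightarrow U_i
 \longrightarrow0,\qquad P=\bigoplus_{v\in I}(e_vA)^{a_v}.
\]
Choose finitely many elements $\rho_l\in\Omega e_{v(l)}$ with $v(l)\in J$
which generate $\bigoplus_{v\in J}\Omega e_v$ over $\OO$. Put
$H=\Hom_A(P,M)$ and $\psi_l(h)=h(\rho_l)$. As $P$ is projective,
$H\to\Hom_A(P,V_j)$ is surjective. The map \eqref{eq:test-map} therefore
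has the same image as
\[
 \Psi_j\colon\Hom_A(P,V_j)\longrightarrow\bigoplus_lV_je_{v(l)},
 \qquad g\longmapsto(g(\rho_l))_l.
\]
If $\Psi_j(g)=0$, then all composition factors of $g(\Omega)$ have their
indices in $I$. The second property of $I$, applied to $U_j$, shows that
$g(\Omega)$ has zero socle, and so $g(\Omega)=0$. Thus the kernel of
$\Psi_j$ is $\Hom_A(U_i,V_j)$. The source of $\Psi_j$ is
$\bigoplus_{v\in I}(V_je_v)^{a_v}$, which has length $x$. Hence the image
has length
\[
 x-\ell_R\bigl(\Hom_A(U_i,V_j)\bigr).
\]
For $j=i$ this is $x$, since $U_i$ is solid. For $j\neq i$, the
submodules $U_i$ and $U_j$ are distinct and have equal length, so the
composite $U_i\to M\to V_j$ is nonzero. The length is then less than $x$.
Lemma~\ref{lem:interpolation} now gives $N\leq\binom{x+y}{x}$.
\end{proof}

\section{A uniform bound over artin algebras}\label{sec:uniform}

We sum Proposition~\ref{prop:profile} over all profiles and then count
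filtrations by their first step. The binomial theorem gives
\begin{equation}\label{eq:binomial}
 \binom{x+y}{x}\leq(1-\tau)^{-x}\tau^{-y}\qquad(0<\tau<1).
\end{equation}
We use the following standard consequence.

\begin{lemma}\label{lem:entropy}
For integers $x,y\geq0$, one has $\binom{x+y}{x}\leq4^{\sqrt{xy}}$.
\end{lemma}

\begin{proof}
We may assume that $0<x\leq y$. Put $z=x/y$. With $\tau=y/(x+y)$,
inequality \eqref{eq:binomial} reads
$\log\binom{x+y}{x}\leq\sqrt{xy}\,h(z)$, where
\[
 h(z)=z^{1/2}\log(1+1/z)+z^{-1/2}\log(1+z).
\]
Now $2z^{3/2}h'(z)=g(z)$, where $g(z)=z\log(1+1/z)-\log(1+z)$. We have
$g(0+)=g(1)=0$ and $g''(z)=(z-1)/(z(1+z)^2)\leq0$ on $(0,1]$. Hence
$g\geq0$ on this interval, and $h(z)\leq h(1)=\log4$.
\end{proof}

The next bound should be compared with the bound $\binom ds2^{s(d-s)}$ of
\cite[Proposition~3.2]{Enomoto}.

\begin{proposition}\label{prop:length-s}
Let $d=\ell_R(M)$. For $0\leq s\leq d$, at most
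$\binom ds2^{s(d-s)/2}$ solid submodules $U\subseteq M$ satisfy
$\ell_R(U)=s$. For $s=1$, there are at most $d$.
\end{proposition}

\begin{proof}
If $a_v$ is $0$ or $d_v$, then $a_v$ determines whether $v\in I$.
Otherwise there are two possibilities, and $2\leq\binom{d_v}{a_v}$. The
number of profiles with $\sum_va_v=s$ is therefore at most
\[
 \sum_{\mathbf a}\prod_v\binom{d_v}{a_v}=\binom ds.
\]
Fix such a profile, and put $a=\sum_{v\in I}a_v$ and
$b=\sum_{v\in I}b_v$. Then $x\leq ab$ and $y\leq(s-a)(d-s-b)$, so
\[
 \sqrt{xy}\leq\sqrt{a(s-a)}\,\sqrt{b(d-s-b)}\leq\frac{s(d-s)}4.
\]
By Proposition~\ref{prop:profile} and Lemma~\ref{lem:entropy}, the
profile occurs at most $2^{s(d-s)/2}$ times. If $s=1$, then $xy=0$, and
each profile occurs at most once.
\end{proof}

In a brick chain filtration $(M_i)_i$, the vanishing of
$\Hom_A(B_i,B_j)$ for $i<j$ passes to extensions. Hence
\begin{equation}\label{eq:factors}
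 \Hom_A(M_i/M_{i-1},M/M_i)=0,\qquad
 \Hom_A(M_i/M_{i-1},M_j/M_{j-1})=0\quad(i<j).
\end{equation}

\begin{theorem}\label{thm:uniform}
Let $A$ be an artin $R$-algebra, and let $M$ be an $A$-module of length
$d$ over $R$. Then $M$ has at most $2^{d^2/8+d}$ torsion parts, and
\[
 \bcount_A(M)\leq d!\,2^{d^2/4}.
\]
\end{theorem}

\begin{proof}
The first assertion follows by summing Proposition~\ref{prop:length-s}
over $s$, since $s(d-s)\leq d^2/4$.

We prove the second by induction on $d$; for $d\leq1$ we have
$\bcount_A(M)=1$. Let $d\geq2$. By \eqref{eq:factors}, the term $M_1$ of
a brick chain filtration is solid, and the later terms induce a brick
chain filtration of $M/M_1$. Sorting the filtrations by $s=\ell_R(M_1)$
gives
\begin{align*}
 \bcount_A(M)
 &\leq d\,(d-1)!\,2^{(d-1)^2/4}
   +\sum_{s=2}^d\binom ds2^{s(d-s)/2}\,(d-s)!\,2^{(d-s)^2/4}\\
 &=d!\,2^{d^2/4}\left(2^{-(2d-1)/4}
   +\sum_{s=2}^d\frac{2^{-s^2/4}}{s!}\right).
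\end{align*}
The last factor is at most $2^{-3/4}+(e-2)/2<1$.
\end{proof}

Each factor of a brick chain filtration determines its brick
\cite[9.7]{Ringel}. Hence only finitely many bricks, up to isomorphism,
occur in the brick chain filtrations of a given module. This answers the
question recorded in \cite[Section~1.2]{RingelComplexity} for all artin
algebras.

We call $A$ \emph{split} if $\ell_R(\End_A(S))=1$ for every simple module
$S$. This holds whenever $R$ is an algebraically closed field.

\begin{corollary}\label{cor:split}
If $A$ is split and $M$ has composition length $m$, then
$\bcount_A(M)\leq m!\,2^{m^2/4}$, and $M$ has at most $2^{m^2/8+m}$
torsion parts.
\end{corollary}

\begin{proof}
Both counts and the composition length are invariant under Morita
equivalence, so we may assume that $A$ is basic. Its simple modules then
have length one over $R$, and $\ell_R(M)=m$.
\end{proof}

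\section{Lower bounds from Kronecker modules}\label{sec:kronecker}

We construct modules with many solid submodules, following
\cite[Section~5]{Enomoto} in using general representations of Kronecker
quivers. We choose dimension vectors for which the count is the integral
of a nonnegative function, and estimate it by Jensen's inequality.

\subsection{From solid submodules to filtrations}

The following lemma makes it unnecessary to check that the submodules and
their quotients are bricks. It also allows us to add direct summands.

\begin{lemma}\label{lem:refine}
Suppose that $M$ has $N$ solid submodules of the same length. Then
$\bcount_A(M\oplus M')\geq N$ for every module $M'$.
\end{lemma}

\begin{proof}
Ringel proves that every module $Y$ has a brick chain filtration whose
bricks lie in $\Tgen(Y)$ \cite[3.1 and Theorem~3.2]{Ringel}. By duality,
$Y$ also has one whose bricks lie in the smallest torsion-free class
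containing $Y$. Let $U$ be solid in a module $X$. Apply the first
statement to $U$ and the second to $X/U$. There are no nonzero maps from
$\Tgen(U)$ to the torsion-free class generated by $X/U$. The two
filtrations therefore combine to a brick chain filtration of $X$ having
$U$ as a term.

Now let $U_1,\ldots,U_N$ be the given submodules of $M$. The torsion part
of $M\oplus M'$ for $\Tgen(U_i)$ is solid and meets $M$ in $U_i$. These
$N$ torsion parts are pairwise incomparable, so no filtration contains
two of them. Each is a term of some brick chain filtration.
\end{proof}

\subsection{Submodules of general representations}

For the rest of this section, $k$ is algebraically closed, and $Q_q$ is
the quiver with $q$ arrows from $1$ to $2$. We use the following result
of Crawley-Boevey.

\begin{proposition}[{\cite{CB}; \cite[Proposition~3 and proof of
Corollary~12]{DSW}}]\label{prop:generic}
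Let $a_1,a_2,b_1,b_2$ be positive integers with
$a_1b_1+a_2b_2=qa_1b_2$. A general representation of $Q_q$ of dimension
vector $(a_1+b_1,a_2+b_2)$ has finitely many subrepresentations of
dimension vector $(a_1,a_2)$, and all of them are solid. Their number is
the coefficient of $s_{(b_1^{a_1})}(z)\,s_{(a_2^{b_2})}(w)$ in the
expansion of
\[
 \prod_{i=1}^{a_1}\prod_{j=1}^{b_2}(z_i+w_j)^q
\]
into products of Schur polynomials.
\end{proposition}

The cited sources express the number through Schubert classes on
$\Gr(a_1,a_1+b_1)\times\Gr(a_2,a_2+b_2)$. To obtain the form above, let
the $z_i$ be the Chern roots of the dual tautological subbundle on the
first factor, and let the $w_j$ be those of the quotient bundle on the
second. By the dual Cauchy identity, the class contributed by one arrow
is $\prod_{i,j}(z_i+w_j)$. The stated product of Schur polynomials is the
class of a point.

\begin{example}\label{ex:sharp}
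Let $x,y\geq1$, and take $(a_1,a_2)=(1,y)$, $(b_1,b_2)=(x,1)$ and
$q=x+y$. The number in Proposition~\ref{prop:generic} is the coefficient
of $z^xw^y$ in $(z+w)^{x+y}$, namely $\binom{x+y}{x}$. Each of these
submodules $U$ has $S_1$ as a quotient, while $S_2$ embeds in $M/U$.
Thus $I=\{1\}$, and \eqref{eq:xy} returns the given $x$ and $y$. Hence
Proposition~\ref{prop:profile} is sharp for all $x,y\geq1$.
\end{example}

\subsection{An integral estimate for eight arrows}

Put $\gamma=13\,\zeta(3)/(2\pi^2)=0.7916\ldots$.

\begin{theorem}\label{thm:eight}
For $n\geq1$, a general representation of $Q_8$ of dimension vector
$(5n,5n)$ has $N_n$ solid submodules of dimension vector $(n,4n)$, where
\[
 \log N_n\geq4\gamma n^2+2\gamma n-2\log(3^n\,n!).
\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:generic} with $(a_1,a_2)=(n,4n)$ and
$(b_1,b_2)=(4n,n)$. The two Schur polynomials are $(z_1\cdots z_n)^{4n}$
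and $(w_1\cdots w_n)^{4n}$. For $z,w$ on the unit circle, we have
$(z+w)^2/(zw)=|z+w|^2$. Weyl's integration formula and the orthonormality
of the characters of the unitary group therefore give
\[
 N_n=\frac1{n!^2}\int\prod_{i\neq j}|z_i-z_j|\,|w_i-w_j|
      \prod_{i,j}|z_i+w_j|^8\,dz\,dw.
\]
Here each of the $2n$ variables is integrated over the unit circle with
its Haar probability measure.

Let $\mu$ be the uniform probability measure on the arc
$\{e^{\mathrm i\theta}\mid|\theta|\leq\pi/3\}$, which has Haar measure
$1/3$. Restrict every variable to this arc. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
 \log N_n\geq-2\log(3^n\,n!)+2n(n-1)E_-+8n^2E_+,
\end{equation}
where $E_\pm=\iint\log|z\pm w|\,d\mu(z)\,d\mu(w)$.

The $j$th Fourier coefficient of $\mu$ is $m_j=\sin(j\pi/3)/(j\pi/3)$.
Thus $m_j^2=27/(4\pi^2j^2)$ if $3\nmid j$, and $m_j=0$ if $3\mid j$, for
$j\geq1$. Integrate the expansion
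$\log|1-te^{\mathrm i\theta}|=-\sum_{j\geq1}t^j\cos(j\theta)/j$, valid
for real $t$ with $|t|<1$, and let $t\to\pm1$. We obtain
\begin{align*}
 E_-&=-\sum_{j\geq1}\frac{m_j^2}{j}
    =-\frac{27}{4\pi^2}\cdot\frac{26}{27}\,\zeta(3)=-\gamma,\\
 E_+&=\sum_{j\geq1}(-1)^{j+1}\frac{m_j^2}{j}
    =\frac{27}{4\pi^2}\cdot\frac{26}{27}\cdot\frac34\,\zeta(3)
    =\frac{3\gamma}4.
\end{align*}
Substituting these values in \eqref{eq:jensen} proves the theorem.
\end{proof}

\begin{corollary}\label{cor:constant}
One has
\[
 \frac{13\,\zeta(3)}{50\,\pi^2}
 \leq\liminf_{m\to\infty}\frac{F(m)}{m^2}
 \leq\limsup_{m\to\infty}\frac{F(m)}{m^2}
 \leq\frac{\log2}{4}.
\]
\end{corollary}

\begin{proof}
The upper bound follows from Corollary~\ref{cor:split}. For the lower
bound, put $n=\lfloor m/10\rfloor$ and add $m-10n$ simple summands to the
module of Theorem~\ref{thm:eight}. Lemma~\ref{lem:refine} gives
$F(m)\geq\log N_n\geq\gamma m^2/25-O(m\log m)$.
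\end{proof}

\begin{example}
For $n=14$, we have $4\gamma n^2+2\gamma n>642.7$ and
$2\log(3^n\,n!)<81.2$, so $\log N_{14}>561$. On the other hand,
$\log(140!)<556$. By Lemma~\ref{lem:refine}, a general representation of
$Q_8$ of dimension vector $(70,70)$ has more than $140!$ brick chain
filtrations.
\end{example}

\begin{remark}
If we count torsion parts instead of filtrations, the lower constant in
Corollary~\ref{cor:constant} remains valid, and the upper one becomes
$(\log2)/8$. These differ by a factor less than three. For both counts,
the existence and the value of the limit remain open.
\end{remark}

\section{Growth in terms of composition multiplicities}
\label{sec:multiplicities}

We determine the order of $G(d_1,\ldots,d_r)$ for fixed $r$, where
$d_1\geq\cdots\geq d_r\geq1$. For the upper bound, we choose the
parameter in \eqref{eq:binomial} so that the largest multiplicity
contributes little.

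When $d_1$ is much larger than $d_2$, the lower bound uses an estimate of
Enomoto \cite[Theorem~5.4 and Proposition~5.6, with $\nu=(n^n)$]{Enomoto}.
It states that, for $q\geq3$ and $n\geq1$, the number of solid submodules
of dimension vector $(n,n)$ in a general representation of $Q_q$ of
dimension vector $(qn,2n)$ is at least
\begin{equation}\label{eq:hook}
 \frac{(q-1)^{n^2}\,(n^2)!}{\prod_{i,j=1}^n(i+j-1)^2}
 \geq\left(\frac{q-1}{4e}\right)^{n^2}.
\end{equation}
The displayed inequality uses $(n^2)!\geq(n^2/e)^{n^2}$ and
$i+j-1\leq2n$.

\begin{theorem}\label{thm:multiplicities}
There is an absolute constant $c>0$ such that, for $r\geq2$ and
$d_2\geq2$,
\[
 c\,d_2^2\log\frac{2d_1}{d_2}\leq G(d_1,\ldots,d_r)
 \leq 2r^2\,d_2^2\log\frac{2d_1}{d_2}.
\]
\end{theorem}

\begin{proof}
Put $\rho=d_1/d_2\geq1$.

\textbf{Step 1: the upper bound.}
We may factor out the annihilator of $M$ and pass to the basic algebra.
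Then $A$ has exactly $r$ simple modules, and $\dim_kMe_v=d_v$. In a brick
chain filtration $(M_i)_{i=0}^t$, the factor $M_i/M_{i-1}$ is solid in
$M/M_{i-1}$ by \eqref{eq:factors}. Let $(\mathbf a_i,I_i)$ be its
profile.

There is a nonzero map between any two nonzero modules in $\Filt S_1$.
By \eqref{eq:factors}, at most one factor lies in this class. Hence
$t\leq1+d_2+\cdots+d_r\leq rd_2$. Each step has at most
$2^r(d_1+1)^r\leq(4d_1)^r$ possible profiles, so there are at most
$2(4d_1)^{r^2d_2}$ sequences of profiles.

Fix one sequence, and choose $M_1,M_2,\ldots$ in turn. By
Proposition~\ref{prop:profile}, there are at most $\binom{x_i+y_i}{x_i}$
choices for $M_i$. Here $x_i$ and $y_i$ are the sums of
\[
 z_{i,v}=a_{i,v}\sum_{j>i}a_{j,v}
\]
over $v\in I_i$ and over $v\notin I_i$, respectively. Put
$\tau=1/(2\rho^2)\leq1/2$. Apply \eqref{eq:binomial}, with $x_i$ and
$y_i$ interchanged if $1\notin I_i$. Since $1-\tau\geq\tau$, we obtain
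\[
 \binom{x_i+y_i}{x_i}\leq
 (1-\tau)^{-z_{i,1}}\,\tau^{-(z_{i,2}+\cdots+z_{i,r})}.
\]
We have $\sum_iz_{i,v}\leq d_v^2/2$. Moreover,
$(1-\tau)^{-1}\leq4^\tau$ by convexity, and $\tau^{-1}\leq(2\rho)^2$.
The number of filtrations with the fixed sequence of profiles is
therefore at most
\[
 (1-\tau)^{-d_1^2/2}\,\tau^{-(r-1)d_2^2/2}
 \leq2^{d_2^2/2}(2\rho)^{(r-1)d_2^2}.
\]
Finally, $4d_1=2\rho\cdot2d_2\leq(2\rho)^{1+d_2}$. Since $d_2\geq2$ and
$r\geq2$, it follows that
\[
 \frac{\log\bcount_A(M)}{\log(2\rho)}
 \leq1+r^2d_2(1+d_2)+\frac{d_2^2}2+(r-1)d_2^2
 \leq\left(\frac{3r^2}2+r\right)d_2^2\leq2r^2d_2^2.
\]

\textbf{Step 2: the lower bound.}
We work over $kQ_q\times k^{r-2}$. By Lemma~\ref{lem:refine}, we may use
any representation of $Q_q$ of dimension vector at most $(d_1,d_2)$, and
add simple summands to reach the prescribed multiplicities.

If $\rho\geq100$, take $n=\lfloor d_2/2\rfloor\geq d_2/3$ and
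$q=\lfloor2\rho\rfloor$. Then $qn\leq d_1$ and $2n\leq d_2$, and
$(q-1)/(4e)\geq(2\rho-2)/11\geq\sqrt{2\rho}$. Thus \eqref{eq:hook} gives
$G(d_1,\ldots,d_r)\geq d_2^2\log(2\rho)/18$.

If $\rho<100$, then $\log(2\rho)$ is bounded. Once $d_2$ exceeds an
absolute constant, Theorem~\ref{thm:eight} with $n=\lfloor d_2/5\rfloor$
gives $G(d_1,\ldots,d_r)\geq3\lfloor d_2/5\rfloor^2$. For the remaining
values of $d_2$, the bound $G(d_1,\ldots,d_r)\geq\log2$ suffices. It
holds because every ordering of the isotypic components of a semisimple
module gives a brick chain filtration.
\end{proof}

\section{Modules of length five with many filtrations}\label{sec:five}

We show that the hypotheses of Theorem~\ref{thm:uniform} and
Corollary~\ref{cor:split} cannot be omitted. The construction twists one
arrow of $Q_3$ by a field automorphism.

Let $E$ be a field with an automorphism $\sigma$. Let $W$ be the
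$E$-bimodule with basis $w_1,w_2,w_3$ and relations $cw_1=w_1c$,
$cw_2=w_2c$ and $cw_3=w_3\sigma^{-1}(c)$ for $c\in E$. The ring
\[
 A=\begin{pmatrix}E&W\\0&E\end{pmatrix}
\]
is left and right artinian. It is an algebra over the fixed field
$E^\sigma$, of dimension $5[E:E^\sigma]$. An $A$-module is a pair of
$E$-vector spaces with three maps $w_1,w_2,w_3$ from the first space to
the second. The maps $w_1,w_2$ are linear, and $w_3$ is
$\sigma^{-1}$-semilinear. Morphisms are pairs of $E$-linear maps
commuting with them.

Let $M$ be the pair $(E^3,E^2)$ with the following maps, where
$y=(y_0,y_1,y_2)$:
\[
 w_1(y)=(y_0,y_1),\qquad w_2(y)=(y_1,y_2),\qquad
 w_3(y)=(\sigma^{-1}(y_0),\sigma^{-1}(y_2)).
\]
This module has composition length five.

\begin{lemma}\label{lem:twisted}
Let $x\in E$ satisfy $\sigma(x)=x^2$. Then
$U_x=\bigl(E(1,x,x^2),\,E(1,x)\bigr)$ is a submodule of $M$, and both
$U_x$ and $M/U_x$ are bricks. Moreover,
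\[
 \Hom_A(U_x,M/U_x)\simeq\{z\in E\mid\sigma(z)=2xz\}.
\]
\end{lemma}

\begin{proof}
The maps $w_1,w_2,w_3$ send $c(1,x,x^2)$ to $c(1,x)$, $xc(1,x)$ and
$\sigma^{-1}(c)(1,x)$, respectively. Thus $U_x$ is a submodule. On
$M/U_x$, use the coordinates $s=y_1-xy_0$ and $t=y_2-xy_1$ for the first
space, and the functional $(z_0,z_1)\mapsto z_1-xz_0$ for the second.
Since $t+xs=y_2-x^2y_0$, the three maps become
\[
 (s,t)\longmapsto s,\qquad(s,t)\longmapsto t,\qquad
 (s,t)\longmapsto\sigma^{-1}(t+xs).
\]
An endomorphism of $U_x$ or of $M/U_x$ acts on the second space by a
scalar $c$. The maps $w_1$ and $w_2$ force it to act by $c$ on the first
space as well, and $w_3$ then imposes $\sigma(c)=c$. Both endomorphism
rings are therefore $E^\sigma$.

A morphism $U_x\to M/U_x$ is given by the image $(s,t)$ of $(1,x,x^2)$
and the image $z$ of $(1,x)$. The three arrows impose $s=z$, $t=xz$ and
$\sigma^{-1}(t+xs)=z$. Eliminating $s$ and $t$ leaves $\sigma(z)=2xz$.
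\end{proof}

\begin{theorem}\label{thm:five}
\leavevmode
\begin{enumerate}
\item For every $n\geq1$, some finite-dimensional $\mathbb F_2$-algebra
has a module of composition length five with at least $2^n$ brick chain
filtrations.
\item Some left and right artinian ring has a module of composition
length five with infinitely many torsion parts and infinitely many brick
chain filtrations.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E$ be a perfect field of characteristic two, and let $\sigma$ be its
Frobenius automorphism. Lemma~\ref{lem:twisted} applies to every
$x\in E$ and gives $\Hom_A(U_x,M/U_x)=0$. The submodules $U_x$ are thus
distinct torsion parts, and each chain $0\subsetneq U_x\subsetneq M$ is a
brick chain filtration. Take $E=\mathbb F_{2^n}$ for (1) and
$E=\overline{\mathbb F}_2$ for (2).
\end{proof}

\begin{remark}
The phenomenon in (1) also occurs in characteristic zero. For an odd
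prime $p$, let $E$ be the $p$th cyclotomic field, and let $\sigma$ square
the $p$th roots of unity. If $x^p=1$ and $\sigma(z)=2xz$, then taking
norms to $\mathbb Q$ shows that $z=0$. Hence $M$ is a module of length
five over a finite-dimensional $\mathbb Q$-algebra with at least $p$
brick chain filtrations.
\end{remark}

\end{document}
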